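\documentclass{amsart}
\usepackage{amssymb,enumitem,tikz-cd}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathsf{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[A short proof of the criterion for $\M,\N$-adhesivity]{A short proof of the criterion for $\M,\N$-adhesivity, with an application to hierarchical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castelnovo, Gadducci and Miculan showed that $\M,\N$-adhesivity can be inherited along a family of functors that preserves and reflects suitable pullbacks and pushouts. Their proof treats the axioms one at a time. We observe that every axiom, apart from the two asserting that (co)limits exist, is a \emph{Horn clause}. One three-sentence lemma, valid for arbitrary functors, then transfers all of these axioms together, and the three parts of the criterion follow. We also show that an existence assumption, used in the original proof but missing from the statement, is necessary. As an application, we recover the adhesivity of \emph{hierarchical graphs} without comma categories.
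\end{abstract}
\maketitle

\section{Introduction}

\emph{Adhesive categories} \cite{LS05} and their generalisation, \emph{$\M,\N$-adhesive categories} \cite{HP12}, isolate the properties of pushouts and pullbacks on which algebraic graph rewriting depends. Before using this theory for a new kind of graph, one has to establish its axioms. The criterion of Castelnovo, Gadducci and Miculan \cite{CGM22,CGM24} does so by comparing the given category, through a family of functors $F_j$, with categories in which the axioms are known. Our statements and comparisons refer to the extended arXiv version of that work, whose main theorem is in \cite[\S2.2]{CGM22}.

The criterion has several close relatives. Closure of adhesivity under particular constructions, such as slices and functor categories, appears in \cite[Prop.~3.5]{LS05} and \cite[Thm.~4.15]{EEPT06}. Lack \cite[Thm.~3.1]{Lac11} deduces the adhesivity of a topos from that of a Boolean one, along a functor that preserves and reflects finite limits and colimits. Mathlib \cite{Mat} contains a formal version of such a transfer. These last two results, however, concern a single functor and the class of all monomorphisms.

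The proof in \cite{CGM22} covers the general case and is already elementary. It examines the image of a cube once for each half of the Van Kampen condition, lifts limits and colimits from the target categories, and then goes through the closure properties of the two classes of arrows. We keep its basic move, which is to apply $F_j$ to a diagram, but make it only once, for all the axioms together and before assuming anything about the functors. Preservation and reflection then serve only to translate the outcome. No closure property is checked separately, no (co)limit is lifted, and the third part of the criterion no longer depends on the first two.

The principle behind our lemma is classical: universal Horn sentences pass to products and substructures \cite{McK43,Hor51}. Writing exactness properties as implications between conditions on diagrams, with monomorphisms and isomorphisms encoded by limits, is also known; see Jacqmin and Janelidze \cite{JJ21}. We need no result from these works.

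This note thus offers:
(a) a proof of the criterion from a single lemma;
(b) a correction to the statement of its second part, with a counterexample to the uncorrected form;
(c) a direct route to the adhesivity of hierarchical graphs.

\medskip
\noindent\textit{Synopsis.}
Section~\ref{sec:criterion} writes the axioms as Horn clauses and proves the criterion. Section~\ref{sec:graphs} treats hierarchical graphs, and Section~\ref{sec:concl} concludes.

\section{$\M,\N$-adhesivity via Horn clauses}\label{sec:criterion}

We first recall the definitions of \cite{CGM22}, in a way that displays their logical form, and then turn to the criterion.

\subsection{$\M,\N$-adhesive categories}

All diagrams are commutative. Squares and cubes are always labelled as follows.
\[
\begin{tikzcd}
A \ar[r,"n"] \ar[d,"m"'] & B \ar[d,"f"]\\
C \ar[r,"g"'] & D
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[row sep=small, column sep=small]
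& A' \ar[rr,"n'"] \ar[dl,"m'"'] \ar[dd] && B' \ar[dl,"f'"'] \ar[dd] \\
C' \ar[rr,crossing over,"g'" near end] \ar[dd] && D' \\
& A \ar[rr,"n" near start] \ar[dl,"m"'] && B \ar[dl,"f"] \\
C \ar[rr,"g"'] && D \ar[from=uu,crossing over]
\end{tikzcd}
\]
The \emph{back} faces of the cube lie over $m$ and $n$, and the \emph{front} faces over $f$ and $g$.

\begin{defi}
Fix a pushout square, and consider the cubes over it whose back faces are pullbacks. The pushout is \emph{stable} if, in each such cube, the top face is a pushout whenever the front faces are pullbacks. It is \emph{Van Kampen} if the converse holds as well.
\end{defi}

Let $\M$ and $\N$ be classes of arrows, and let $\K$ stand for either of them. A \emph{$\K$-pullback} is a pullback of a cospan with a leg in $\K$. An \emph{$\M,\N$-pushout} is a pushout with $m\in\M$ and $n\in\N$.

\begin{defi}\label{def:adh}
A category is \emph{$\M,\N$-adhesive} if, for $\K=\M$ and for $\K=\N$,
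\begin{enumerate}
\item[(0)] $u\in\M \Rightarrow u$ is a monomorphism;
\item[(i)] $u$ is invertible $\Rightarrow u\in\K$; \quad $u,v\in\K\Rightarrow v\circ u\in\K$; \quad $v\circ u,\,v\in\K\Rightarrow u\in\K$;
\item[(ii)] $v\circ u\in\N,\ v\in\M\Rightarrow u\in\N$;
\item[(iii)] in a pullback, $f\in\K\Rightarrow m\in\K$; \quad in a pushout, $m\in\K\Rightarrow f\in\K$;
\end{enumerate}
and moreover
\begin{enumerate}[label=(\alph*)]
\item $\M$-pullbacks exist;
\item $\M,\N$-pushouts exist;
\item $\M,\N$-pushouts are Van Kampen.
\end{enumerate}
It is \emph{adhesive} if this holds with $\M$ the class of all monomorphisms and $\N$ that of all arrows.
\end{defi}

The only result we quote is that $\cat{Set}$ is adhesive \cite{LS05}. It is used in Example~\ref{exa:missing} and Section~\ref{sec:graphs}, but not in the proof of the criterion.

\begin{defi}
An \emph{atom} says that a given arrow of a diagram lies in $\M$, or that it lies in $\N$, or that a given square is a pullback, or that it is a pushout. A \emph{(Horn) clause} says that every diagram of a fixed shape that satisfies certain atoms, the \emph{premises}, satisfies certain others, the \emph{conclusions}.
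\end{defi}

\begin{rem}\label{rem:clauses}
Conditions (0)--(iii) and (c) consist of clauses. Indeed, an arrow $u$ is a monomorphism exactly when the square $u\circ\id=u\circ\id$ is a pullback, and is invertible exactly when the square $\id\circ u=\id\circ u$ is a pullback. With this reading, (0)--(iii) are clauses as written. Condition (c) is a pair of clauses about a cube, one for each direction. Their common premises are that $m\in\M$, $n\in\N$, the bottom face is a pushout and the back faces are pullbacks.
\end{rem}

\subsection{The criterion for $\M,\N$-adhesivity}

Fix a family $F=\{F_j\colon\cat A\to\cat B_j\}_{j\in J}$ of functors, where each $\cat B_j$ is $\M_j,\N_j$-adhesive.

\begin{defi}
A square of $\cat A$ is an \emph{$F$-pullback} (\emph{$F$-pushout}) if every $F_j$ sends it to a pullback (pushout). We also put
\[
\M_F:=\{u\mid F_j(u)\in\M_j\text{ for all }j\},\qquad
\N_F:=\{u\mid F_j(u)\in\N_j\text{ for all }j\}.
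\]
The \emph{$F$-version} of an atom or clause is obtained by replacing $\M$, $\N$, ``pullback'' and ``pushout'' with $\M_F$, $\N_F$, ``$F$-pullback'' and ``$F$-pushout''.
\end{defi}

The notions of \cite{CGM22} now read as follows. The family $F$ \emph{jointly preserves} pullbacks of a given kind if they are $F$-pullbacks. It \emph{jointly reflects} them if the $F$-pullbacks of that kind are pullbacks. It \emph{jointly creates} them if it does both and they exist in $\cat A$. The same goes for pushouts.

\begin{lem}\label{lem:horn}
If a clause holds in every $(\cat B_j,\M_j,\N_j)$, then its $F$-version holds in $\cat A$.
\end{lem}
\begin{proof}
Take a diagram in $\cat A$ satisfying the $F$-versions of the premises. For each $j$, its image under $F_j$ satisfies the premises, and hence the conclusions. So the diagram satisfies the $F$-versions of the conclusions.
\end{proof}

\begin{thm}[\cite{CGM22}]\label{thm:main}
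Let $F$ be as above. In (1) and (2), let $\M$ and $\N$ be classes of arrows of $\cat A$ satisfying (0)--(iii).
\begin{enumerate}
\item Suppose that $\M\subseteq\M_F$ and $\N\subseteq\N_F$, that $F$ jointly preserves pullbacks and $\M,\N$-pushouts, and that it jointly reflects pushouts with $m,f\in\M$ and $n\in\N$. Then $\M,\N$-pushouts in $\cat A$ are stable. If $F$ also jointly reflects $\M$-pullbacks and $\N$-pullbacks, then they are Van Kampen.
\item Suppose that all the hypotheses in (1) hold and that $F$ jointly creates $\M$-pullbacks. Then $\cat A$ is $\M,\N$-adhesive if and only if it has $\M,\N$-pushouts.
\item Suppose that $F$ jointly creates all pullbacks and all pushouts. Then $\cat A$ is $\M_F,\N_F$-adhesive.
\end{enumerate}
\end{thm}

\begin{proof}
By Remark~\ref{rem:clauses} and Lemma~\ref{lem:horn}, the $F$-versions of (0)--(iii) and (c) hold in $\cat A$.

(1) Take a cube over an $\M,\N$-pushout, with pullbacks as back faces. By (iii), $m',f\in\M$ and $n',g\in\N$. The two inclusions and the preservation hypotheses give the common premises of the $F$-version of (c), and hence the equivalence below. Preservation also gives the two vertical implications.
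\[
\begin{array}{ccc}
\text{the top is a pushout} & & \text{the front faces are pullbacks}\\
\Downarrow & & \Downarrow\\
\text{the top is an $F$-pushout} & \Longleftrightarrow & \text{the front faces are $F$-pullbacks}
\end{array}
\]
If the front faces are pullbacks, then $f'\in\M$ by (iii), so reflection reverses the left implication. This is stability. If $F$ jointly reflects $\M$- and $\N$-pullbacks, then the right implication reverses, because $f\in\M$ and $g\in\N$. This is the converse.

(2) Creation includes (a), and part (1) gives (c). Thus Definition~\ref{def:adh} reduces to (b).

(3) The $F$-pullbacks and $F$-pushouts are exactly the pullbacks and pushouts of $\cat A$. So the $F$-versions of (0)--(iii) and (c) are these very conditions for $\M_F$ and $\N_F$. Creation includes (a) and (b).
\end{proof}

\begin{rem}
Parts (1) and (3) are as in \cite{CGM22}, except that $J$ may be empty. In part (2) we drop the assumption that $\N$-pullbacks are created. The statement of that part in \cite{CGM22} does not ask for $\M,\N$-pushouts to exist, but its proof uses that $F$ jointly creates them. Under that assumption, (2) gives the original conclusion. Without any existence assumption the conclusion is false, as we now show.
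\end{rem}

\begin{exa}\label{exa:missing}
Let $\cat A$ be the full subcategory of $\cat{Set}$ on the sets with at most two elements. Let $\M=\N$ be the class of injections, and let $F$ consist of the inclusion into $\cat{Set}$. Write $1$ and $2$ for sets with one and two elements.

The inclusion is full and faithful, so it reflects pullbacks and pushouts. It is isomorphic to $\cat A(1,-)$, so it preserves pullbacks. It also preserves every pushout that exists. Indeed, if $D$ and $P$ are pushouts of the same span in $\cat A$ and in $\cat{Set}$, then the comparison $P\to D$ induces a bijection $\cat{Set}(D,2)\to\cat{Set}(P,2)$, and is therefore a bijection. Hence the injections of $\cat A$ inherit (0)--(iii) from $\cat{Set}$. Pullbacks along injections are given by subsets, so they exist in $\cat A$.

Thus all the hypotheses in (1) hold, and $F$ jointly creates both $\M$- and $\N$-pullbacks. Yet (b) fails, since a pushout of $1\leftarrow\emptyset\to2$ would have three elements.
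\end{exa}

\begin{rem}\label{rem:weak}
Habel and Plump \cite{HP12} impose the Van Kampen condition only on cubes whose vertical arrows lie in $\M$ (see also \cite[\S2.2]{CM25}). This adds four premises to each clause of (c). As $\M\subseteq\M_F$, Theorem~\ref{thm:main} holds with the same proof when cubes are restricted in this way, both in $\cat A$ and in the $\cat B_j$.
\end{rem}

\section{Application to hierarchical graphs}\label{sec:graphs}

In \cite{CGM22}, tree orders are split into levels to identify them with presheaves on $\omega$, and hierarchical graphs are then handled by a theorem on comma categories. Applying the same splitting to the whole graph makes the second step unnecessary.

\begin{defi}
A \emph{tree order} is a poset in which each set ${\downarrow}e=\{e'\mid e'\le e\}$ is a finite chain. The \emph{level} of $e$ is $|{\downarrow}e|-1$. Elements of level $0$ are \emph{roots}. Any other element has a \emph{parent}, the largest element strictly below it. A monotone map $h$ is \emph{strict} if it preserves roots and sends the parent of $e$ to the parent of $h(e)$ for every non-root $e$.

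A \emph{hierarchical graph} consists of a tree order $E$, a set $V$ and functions $s,t\colon E\to V$. A morphism consists of a strict map $E\to E'$ and a function $V\to V'$ commuting with $s$ and $t$. This defines the category $\cat{HGraph}$. In the category $\cat{HIGraph}$, objects also carry an \emph{interface}, that is, a function $X\to V$, and morphisms also carry a compatible function $X\to X'$.
\end{defi}

\begin{thm}[\cite{CGM22}]
The categories $\cat{HGraph}$ and $\cat{HIGraph}$ are adhesive.
\end{thm}
\begin{proof}
Let $\cat H$ be the free category on the graph with vertices $\bullet,0,1,2,\dots$ and edges
\[
p_k\colon k+1\to k,\qquad s_k,t_k\colon k\to\bullet\qquad(k\ge0).
\]
A hierarchical graph determines a functor $\cat H\to\cat{Set}$. It sends $\bullet$ to $V$, $k$ to the set of elements of $E$ of level $k$, $p_k$ to the parent map, and $s_k,t_k$ to the restrictions of $s,t$.

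In a tree order, $e'\le e$ exactly when $e'$ is reached from $e$ by taking parents zero or more times. So a map that preserves levels and parents is monotone, and hence strict. Conversely, a strict map preserves levels, by induction on the level. Morphisms therefore correspond bijectively to natural transformations. Every functor $G\colon\cat H\to\cat{Set}$ arises up to isomorphism: order $\bigsqcup_k G(k)$ by the rule just given, with the $G(p_k)$ as parent maps. Hence $\cat{HGraph}\simeq\cat{Set}^{\cat H}$. Adding a vertex $x$ and an edge $x\to\bullet$ gives the same description of $\cat{HIGraph}$.

In both functor categories, pullbacks and pushouts are computed pointwise, so the evaluation functors to $\cat{Set}$ jointly create them. Theorem~\ref{thm:main}(3) applies. Here $\N_F$ contains all arrows, and $\M_F$ consists of the pointwise injections, which are the monomorphisms by Remark~\ref{rem:clauses}.
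\end{proof}

\section{Conclusions}\label{sec:concl}

The axioms of $\M,\N$-adhesivity fall into two groups. Those that are Horn clauses pass, in their $F$-versions, along any family of functors, and the preservation and reflection hypotheses of the criterion turn these versions back into the ordinary ones. The two existence axioms must be supplied separately. Any variant of adhesivity whose exactness conditions are clauses is covered by the same lemma, as Remark~\ref{rem:weak} illustrates.

\end{document}
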